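# Transport Laws for Erratic Non-Hermitian Skin Localization in Ergodic Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Disorder normally slows a wave down. Erratic non-Hermitian skin localization (ENHSL), produced by a random imaginary gauge field of zero mean, is an exception: it coexists with ballistic motion and Lévy-arcsine statistics. So far this has been explained heuristically, for a chain that is otherwise uniform. Here we give a rigorous theory for chains whose reciprocal hoppings and onsite energies form an arbitrary bounded ergodic sequence. Transport is ballistic if and only if a speed $v_*$, defined by an integral of the Lyapunov exponent, is positive. In that case the arcsine law holds for every non-deterministic chain, and for periodic and subcritical Diophantine Aubry–André chains, with mean spreading distance $2v_*t/\pi$. In particular, arbitrarily weak gauge disorder makes the sub-ballistic random dimer chain ballistic. In the Fibonacci chain it changes the exponent of the largest spreading distance reached to $2\beta/(1+\beta)$, where $\beta$ is the upper Hermitian transport exponent. Gauge disorder can therefore accelerate transport as well as preserve it.

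## Introduction

The structure of a medium decides how waves spread through it. Independent disorder localizes them in one dimension [1]. Correlated disorder can leave isolated transparent energies, as in the random dimer chain, whose eigenstates are localized but whose wave packets spread as $t^{3/4}$ [2–4]. Quasicrystals such as the Fibonacci chain show other anomalous exponents [5,6].

Non-reciprocal hopping adds a further mechanism [7]. Longhi showed that a random imaginary gauge field of zero mean concentrates eigenstates at the maxima of a random walk, which is the defining feature of ENHSL [8]. Zhong, Kim, Longhi and Jing observed this in an acoustic lattice and found that wave packets nevertheless spread ballistically [9]. They argued that the packet sits at the maximum of the walk inside the light cone, so that its position follows the arcsine law. Related work includes photonic and phononic realizations [10], numerical dynamics in a quasiperiodic chain [11], and a Liouvillian variant with Sinai-type subdiffusion [12].

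The argument of Ref. [9] is heuristic and relies on the Bessel propagator of the uniform chain. It does not say what happens once the reciprocal part of the lattice is inhomogeneous. Hermitian transport theory [4–6,13,14] treats velocities, moments and tail bounds. The gauge field, however, responds to amplitudes as small as $e^{-\sqrt t}$, so lower bounds on that scale are needed throughout the light cone.

Here we obtain such bounds and use them to characterize ballistic ENHSL transport for all bounded ergodic chains. Specifically, we determine the maximal speed, prove the arcsine law well beyond the uniform chain, and find a scaling law in the sub-ballistic regime. For the uniform chain, we prove the law proposed in Ref. [9] and correct its estimate of the mean spreading distance.

## Results

### Model and conceptual overview

We consider the infinite chain

$$i\dot\psi_n=a_ne^{-h_n}\psi_{n+1}+a_{n-1}e^{h_{n-1}}\psi_{n-1}+b_n\psi_n,\qquad \psi_n(0)=\delta_{n0}.\tag{1}$$

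The real sequence $(a_n,b_n)$, which we call the *backbone*, is stationary and ergodic, with $0<a_-\le a_n\le a_+$ and $|b_n|\le b_+$. The gauge fields $h_n$ are independent and identically distributed, with mean zero and variance $0<\sigma^2<\infty$. They need not be symmetric or independent of the backbone. Ref. [9] treats $a_n=J$, $b_n=0$.

Let $X_0=0$ and $X_{n+1}=X_n+h_n$. As in Refs. [8,9], we write $\psi_n=e^{X_n}\phi_n$. Then $\phi(t)=e^{-iKt}e_0$, where $K$ is the Hermitian Hamiltonian with hoppings $a_n$ and onsite energies $b_n$, and $e_n$ is the unit vector at site $n$. The observables are

$$P_n(t)=\frac{|\psi_n(t)|^2}{Z(t)},\qquad Z(t)=\sum_n|\psi_n(t)|^2,\qquad d(t)=\Big(\sum_nn^2P_n(t)\Big)^{1/2},\tag{2}$$

and the dominant site $n_0(t)=\arg\max_nP_n(t)$. Angular brackets denote disorder averages.

The backbone enters through its Lyapunov exponent, given by the Thouless formula [15]

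$$\gamma(z)=\int\ln|z-y|\,dN(y)-\langle\ln a_0\rangle\ \ge0,\tag{3}$$

where $N$ is the integrated density of states. We define

$$\frac1{v(E)}=\frac1\pi\int_{\mathbb R}\frac{\gamma(y)}{(y-E)^2}\,dy,\qquad v_*=\max_Ev(E),\qquad \ell(\eta)=\min_E\gamma(E+i\eta),\tag{4}$$

with $v(E)=0$ if the integral diverges. Inside a Bloch band, $v$ is the group velocity $1/(\pi N')$. It can also be positive at an isolated energy, for instance where $\gamma$ vanishes quadratically.

The mechanism is a competition of scales. Over a distance of order $t$, the walk $X_n$ varies by an amount of order $\sqrt t$. Any region where $|\phi_n(t)|\ge e^{-o(\sqrt t)}$ can therefore capture the normalized packet, however little Hermitian probability it carries.

### Criterion for ballistic transport

**Theorem 1.** *For every backbone, $\limsup_{t\to\infty}d(t)/t\le v_*$ almost surely. If $0<u<v_*$, then $\liminf_{t\to\infty}\Pr(d(t)>ut)>0$. Moreover, for a universal constant $c_0>0$,*

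$$c_0v_*\le\liminf_{t\to\infty}\frac{\langle d(t)\rangle}t\le\limsup_{t\to\infty}\frac{\langle d(t)\rangle}t\le v_*.\tag{5}$$

Transport is thus ballistic exactly when the integral in Eq. (4) converges at one energy or more. Neither the criterion nor the maximal speed depends on $\sigma$. Independent onsite disorder of any strength makes $\gamma$ positive everywhere, so it gives $v_*=0$ and destroys the ballistic motion.

### Lévy-arcsine law beyond the uniform chain

We call a backbone *non-deterministic* if its coefficients at $n>0$ are not almost surely a function of those at $n\le0$.

**Theorem 2.** *Suppose that $v_*>0$ and that either*

*(A) the backbone is non-deterministic, or*

*(B) the values of $v$ are dense in $[0,v_*]$.*

*Let $n_*(t)$ be the leftmost maximizer of $X_n$ over $|n|\le v_*t$. For every $\rho>0$, the total weight $\sum_{|n-n_*|>\rho t}P_n(t)$ tends to zero in probability. Both $n_*(t)/t$ and $n_0(t)/t$ converge in law to the density*

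$$\frac1{\pi\sqrt{v_*^2-u^2}},\qquad |u|<v_*,\tag{6}$$

*and $\langle d(t)\rangle/t\to2v_*/\pi$.*

Condition (B) and $v_*>0$ hold for every periodic backbone. They also hold for the Aubry–André backbone $a_n=J$, $b_n=2\lambda\cos2\pi(n\alpha+\vartheta)$, with $0<\lambda<J$, Diophantine $\alpha$ and uniform phase (Methods).

For the uniform chain $v_*=2J$, so $\langle d(t)\rangle\sim4Jt/\pi$. The estimate $\sqrt2Jt$ of Ref. [9] is the root-mean-square of the arcsine law, and it exceeds the mean by about 11%.

Condition (A) covers chains with no extended states. In the random dimer chain, $a_n=J$, and consecutive pairs of sites independently take the energy $+\lambda$ or $-\lambda$ with equal probability. The pairing offset is random, which makes the chain stationary. For $0<\lambda<J$ and $\lambda\ne J/\sqrt2$, we find

$$v_*=2\sqrt{J^2-\lambda^2},\qquad \langle d(t)\rangle\sim\frac4\pi\sqrt{J^2-\lambda^2}\;t\qquad\text{for every }\sigma>0.\tag{7}$$

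At $\sigma=0$ the time-averaged spreading exponent is only $3/4$ [4]. The gauge field thus creates ballistic transport that the Hermitian chain lacks. Although $v(E)$ takes only one nonzero value here, echoes of the front reach every point of the cone.

### Sub-ballistic dynamics

Let $D(t)=\max_{0\le s\le t}d(s)$. Define $\eta_t$ and $R(t)$ by

$$t\,\eta_t\,\ell(\eta_t)=1,\qquad R(t)=\ell(\eta_t)^{-2}=(t\eta_t)^2.\tag{8}$$

At distance $R$, the attenuation exponent $R\ell$, the damping exponent $\eta_tt$ and the scale $\sqrt R$ of the gauge gain all coincide.

A backbone is *linearly recurrent* if, for some integer $Q$, every pattern of $L$ sites that occurs in it occurs in every window of $QL$ sites. Primitive substitution chains, including the Fibonacci chain, have this property [16].

**Theorem 3.** *Suppose that $\ell(\eta)\ln(1/\eta)\to0$ as $\eta\to0$. For every such backbone, $R(t)/D(t)$ is bounded in probability as $t\to\infty$. If the backbone is linearly recurrent, so is $D(t)/R(t)$. If in addition $\ell(\eta)=\eta^{\beta+o(1)}$ with $\beta>0$, then*

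$$\frac{\ln D(t)}{\ln t}\to\frac{2\beta}{1+\beta}\quad\text{in probability}.\tag{9}$$

For the Fibonacci chain at any coupling $\lambda>0$, Eq. (9) holds with $\beta$ equal to the Hermitian upper transport exponent, which was determined in Ref. [6]. This is the largest exponent attained by the time-averaged Hermitian moments. Whenever $\beta<1$, the erratic exponent is strictly larger. At strong coupling $\beta\sim2\ln\varphi/\ln\lambda$, with $\varphi$ the golden ratio [5], so the exponent nearly doubles.

## Discussions

Ballistic ENHSL transport requires neither a clean lattice nor extended states. One energy with $v(E)>0$ is necessary and sufficient, and in a non-deterministic medium it already produces the full arcsine law. Equation (7) could be tested by adding dimerized onsite energies to the platform of Ref. [9].

The results are long-time limits for infinite nearest-neighbor chains, and we give no convergence rates. We have not determined the limit law for deterministic backbones that violate (B). Theorem 3 concerns the running maximum $D(t)$, and a fixed-time lower bound in that regime remains open.

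## Methods

### Green's-function estimates

**Conventions.** Rescale time so that $2a_++b_+\le1$, which gives $\|K\|\le1$. Write $G(z)=(z-K)^{-1}$ and $\Lambda=\ln(2/\eta)$. Unless stated otherwise, $z=x+i\eta$ with $|x|\le4$ and $0<\eta\le1$. Constants $c,C>0$ may change from line to line. "With high probability" means with probability tending to one as $t\to\infty$.

**The speed.** By Eq. (3), $\gamma$ is the Poisson integral of its boundary values:

$$\frac{\gamma(x+i\eta)}\eta=\frac1\pi\int\frac{\gamma(y)\,dy}{(y-x)^2+\eta^2}.\tag{10}$$

As $\eta\downarrow0$, this increases to $1/v(x)$. Hence $v$ is upper semicontinuous and vanishes outside $[-1,1]$. The sets $\{x:\eta/\gamma(x+i\eta)\ge c\}$ are compact and nested, so $\eta/\ell(\eta)\downarrow v_*$. If $v(E)>0$, dominated convergence shows that Eq. (10) tends to $1/v(E)$ as $x+i\eta\to E$ nontangentially.

Equation (3) also shows that $\ell$ is continuous and increasing, and that the minimum defining it is attained in $[-1,1]$.

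**Propagation bounds.** By Taylor expansion, the part of $e^{-iKs}e_k$ at distance at least $r$ from $k$ has norm at most

$$\sum_{j\ge r}|s|^j/j!\le e^{3|s|-r}.\tag{11}$$

We also have

$$\int_0^\infty e^{izs}\phi_n(s)\,ds=iG_{n0}(z).\tag{12}$$

Following Ref. [5], write $e^{-iKs}$ as a contour integral over the rectangle with corners $\pm4\pm i\eta$. On the vertical sides the Neumann series gives $|G_{n0}|\le e^{-|n|}$. Therefore, for $s\ge0$,

$$|\phi_n(s)|\le3e^{\eta s}\Big(\max_{|x|\le4}|G_{n0}(x+i\eta)|+e^{-|n|}\Big).\tag{13}$$

**Positive increments.** Let $m_k(z)$ be the $(k,k)$ Green's function of $K$ restricted to $[k,\infty)$. The standard identities [15] are

$$G_{n0}=G_{00}\prod_{k=1}^na_{k-1}m_k\quad(n>0),\qquad \frac1{m_k}=z-b_k-a_k^2m_{k+1},\qquad \gamma=-\langle\ln|a_0m_1|\rangle.$$

Every diagonal Green's function $g$ of a restriction of $K$ satisfies $\eta/36\le-\operatorname{Im}g\le|g|\le1/\eta$. Put $y_k=-a_{k-1}^2\operatorname{Im}m_k$. As in Kotani theory [15], the imaginary part of the recursion gives $|a_{k-1}m_k|^{-2}=(y_{k+1}+\eta)/y_k$. Telescoping yields

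$$-\ln|G_{n0}|=S_n+O(\Lambda),\qquad S_n=\frac12\sum_{k=1}^n\ln\Big(1+\frac\eta{y_{k+1}}\Big),\qquad \langle S_n\rangle=|n|\gamma(z).\tag{14}$$

The error bound is deterministic and uniform in $n$, and every summand is nonnegative. The mirror-image formula defines $S_n$ for $n<0$, with the same $\gamma$.

**Lemma 1.** *(i) Almost surely, $|n|^{-1}\ln|G_{n0}(z)|\to-\gamma(z)$ as $|n|\to\infty$, locally uniformly in the upper half-plane.*

*(ii) Let $v(E)>0$, $n/t\to u>0$ and $\eta=\kappa t^{-1/2}$ with $\kappa>0$ fixed. Then $-(\eta t)^{-1}\ln|G_{n0}(x+i\eta)|\to u/v(E)$ in probability, uniformly over deterministic $x$ with $|x-E|\le\eta$.*

*Proof.* The functions in (i) are harmonic and locally uniformly bounded. They converge on a countable dense set by the ergodic theorem, and hence locally uniformly.

For (ii), take any sequence $x=x_t$ with $|x-E|\le\eta$. The function $\zeta\mapsto-\ln|t^{-1}G_{n0}(\zeta+i/t)|$ is nonnegative and harmonic in the upper half-plane. By the Herglotz representation, its ratio to $\operatorname{Im}\zeta$ is nonincreasing along vertical lines. For fixed $\eta_0$ and large $t$, it follows that

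$$\frac{\ln t-\ln|G_{n0}(x+i\eta)|}{\eta-1/t}\ge\frac{\ln t-\ln|G_{n0}(x+i\eta_0)|}{\eta_0-1/t}.$$

Divide by $t$, apply (i), and then let $\eta_0\to0$. Since $\ln t$ and $\Lambda$ are $o(\eta t)$, the variable $Y=S_n/(\eta t)\ge0$ satisfies $\liminf Y\ge Y_0:=u/v(E)$ almost surely. Equations (10) and (14) give $\langle Y\rangle\to Y_0$. Thus $\langle|Y-Y_0|\rangle=2\langle(Y_0-Y)_+\rangle+\langle Y\rangle-Y_0\to0$. ∎

### Filling of the light cone

**Arrival times.** The next lemma converts two Laplace-transform estimates into a lower bound near a prescribed time.

**Lemma 2.** *Fix $E\in\mathbb R$, $0<\epsilon<1/4$, $\delta>0$ and $0<\eta_0\le\delta\sqrt{\epsilon/2}$, and set $\eta=\epsilon^{-3/4}t^{-1/2}$. Let $F$ be continuous on $[0,\infty)$ with $|F|\le2$, and let $\hat F(z)=\int_0^\infty e^{izs}F(s)\,ds$. Suppose that*

$$|\hat F(y+i\eta_0)|\le e^{-\eta_0(1-\epsilon)t}\quad\text{for all }|y-E|\le2\delta,\tag{15}$$

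$$|\hat F(x+i\eta)|\ge e^{-\eta(1+\epsilon)t}\quad\text{for some }|x-E|\le\eta.\tag{16}$$

*Then, for $t$ beyond a threshold independent of $F$,*

$$\max_{|s-t|\le3\epsilon t}|F(s)|\ge\exp(-4\epsilon^{1/4}\sqrt t).$$

*Proof.* Extend $F$ by zero. Let $\Phi$ be the convolution of $e^{ixs}F(s)$ with the centered Gaussian density of variance $w^2=\epsilon t/\eta_0$. Then $|\Phi|\le2$, and for $\operatorname{Im}\zeta>0$,

$$\int_{\mathbb R}e^{i\zeta s}\Phi(s)\,ds=\hat F(x+\zeta)e^{-w^2\zeta^2/2}.$$

Invert this transform on the line $\operatorname{Im}\zeta=\eta_0$. For $|\operatorname{Re}\zeta|\le\delta$ use Eq. (15). Elsewhere use $|\hat F|\le2/\eta_0$ and $w^2\delta^2/2\ge\eta_0t$. This gives

$$|\Phi(s)|\le C\exp[\eta_0(s-t+3\epsilon t/2)].$$

At $\zeta=i\eta$, Eq. (16) gives $|\int e^{-\eta s}\Phi\,ds|\ge e^{-\eta(1+\epsilon)t}$. The times $s<(1-2\epsilon)t$ contribute at most $Ce^{-\epsilon\eta_0t/2}$ to this integral. The times $s>(1+2\epsilon)t$ contribute at most $2\eta^{-1}e^{-\eta(1+2\epsilon)t}$. Both contributions are negligible, so

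$$\max_{|s-t|\le2\epsilon t}|\Phi(s)|\ge\tfrac12\eta\,e^{-3\epsilon\eta t}.$$

The Gaussian has mass at most $2e^{-\epsilon\eta_0t/2}$ outside $[-\epsilon t,\epsilon t]$. Since $\epsilon\eta t=\epsilon^{1/4}\sqrt t$, the claim follows. ∎

**Occupied velocities.** Call $u$ *occupied* if, for every $\rho>0$, with high probability

$$\max_{|n-ut|\le\rho t}|\phi_n(t)|\ge e^{-\rho\sqrt t}.$$

The occupied velocities form a closed set.

**Lemma 3.** *If $v(E)>0$, then $\pm v(E)$ are occupied. Under (A) or (B), with $v_*>0$, all of $[-v_*,v_*]$ is occupied.*

*Proof.* For $u>0$ put $n=\lfloor ut\rfloor$, and let $\mathcal A$ be the event

$$\max_{|s-t|\le3\epsilon t}|\phi_n(s)|\ge\tfrac12\exp(-4\epsilon^{1/4}\sqrt t).$$

Write $\phi(s)=e^{-iK(s-t)}\phi(t)$ and apply Eq. (11) with $r=10\epsilon t$. On $\mathcal A$, for large $t$, some site $k$ within $10\epsilon t$ of $n$ then satisfies $|\phi_k(t)|\ge\exp(-5\epsilon^{1/4}\sqrt t)$. Also, $\phi_{-n}(\cdot)$ has the same law as $\phi_n(\cdot)$, because $K$ is symmetric and stationary. To show that $\pm u$ are occupied, it therefore suffices to prove

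$$\lim_{\epsilon\to0}\liminf_{t\to\infty}\Pr(\mathcal A)=1.\tag{17}$$

*Direct waves.* Let $u=v(E)$ and $F=\phi_n$. Choose $\eta_1$ with $u\gamma(E+i\eta_1)/\eta_1>1-\epsilon/2$. By continuity, this inequality holds with $E$ replaced by any $y$ in some interval $|y-E|\le2\delta$. By Eq. (10), it persists for all $\eta_0\le\eta_1$. Fix such an $\eta_0$ small enough for Lemma 2.

Lemma 1(i) now gives Eq. (15), and Lemma 1(ii) gives Eq. (16), both with high probability. This proves Eq. (17) for $u=v(E)$. Closedness then settles case (B).

*Resampling.* Assume (A), and let $0<u<v_*=v(E)$. Put $j=\lfloor(u+v_*)t/2\rfloor$, so that the path $0\to j\to n$ has length $2j-n=v_*t+O(1)$. Define $K'$ by keeping all coefficients with index at most $j$ and resampling the others, conditionally independently, from their conditional law. Then $K'$ has the same law as $K$.

We claim that $K'\ne K$ almost surely. Let $p_j$ be the conditional probability of the realized right half, given the coefficients up to $j$. Then $p_j\le p_{j+1}$, and the two have the same law. They are therefore equal, and by ergodicity they equal a constant $p$.

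If $p>0$, each left half has exactly $1/p$ possible continuations. Finitely many coefficients distinguish these, so $p_j=1$ for large $j$ and hence $p=1$. This contradicts (A). Thus $\Pr(K'=K)=p=0$.

*Echoes.* We compare the two chains through their Weyl functions, as in local Borg–Marchenko theory [17]. Put $\mu=a_j^2m_{j+1}$ and $\mu'=a_j^2m'_{j+1}$. Eliminating the sites beyond $j$ and using the resolvent identity gives

$$G_{n0}-G'_{n0}=(\mu-\mu')\,G'_{nj}\,G_{j0}.\tag{18}$$

Take $F=\phi_n-\phi'_n$ and $\delta=1$. Choose $\eta_0\le\sqrt{\epsilon/2}$ with $v_*\ell(\eta_0)/\eta_0>1-\epsilon/2$. Since $|\mu-\mu'|\le2/\eta_0$ at height $\eta_0$, Lemma 1(i) and stationarity give Eq. (15) with high probability.

To obtain Eq. (16), consider

$$q=\frac1{\mu-i}-\frac1{\mu'-i}.$$

Both $\mu$ and $\mu'$ have negative imaginary part, so $|q|\le1$ and $|q|\le|\mu-\mu'|$. A Weyl function determines its half-line coefficients through its continued fraction. Hence $q\not\equiv0$ almost surely, and

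$$A=\inf_{2\le y\le3}\big(-\ln|q(E+iy)|\big)$$

is almost surely finite. Its law does not depend on $j$.

Apply the Poisson inequality to the nonpositive subharmonic function $\ln|q(\cdot+i\eta)|$. At heights between 1 and 3 above $E$, the Poisson kernel exceeds $1/11$ on $[E-1,E+1]$. Therefore

$$\int_{E-\eta}^{E+\eta}-\ln|q(x+i\eta)|\,dx\le11A.$$

Choose $x$ uniformly in this interval, independently of everything else. Since $\eta^2t=\epsilon^{-3/2}$, Markov's inequality gives

$$\Pr\big(|q(x+i\eta)|<e^{-\epsilon\eta t/2}\big)\le\big\langle\min(1,11A\sqrt\epsilon)\big\rangle=:\tau(\epsilon),$$

and $\tau(\epsilon)\to0$ as $\epsilon\to0$. By Lemma 1(ii), $|G'_{nj}G_{j0}|\ge e^{-\eta(1+\epsilon/2)t}$ at $x+i\eta$ with high probability. So Eq. (16) holds with probability at least $1-\tau(\epsilon)-o(1)$.

When Lemma 2 applies to $F$, the event $\mathcal A$ occurs for $K$ or for $K'$. The two failures are independent and equally likely given the left half. Jensen's inequality therefore yields $\Pr(\mathcal A^c)^2\le\tau(\epsilon)+o(1)$. This proves Eq. (17), and closedness supplies the remaining point $u=0$. ∎

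### Derivation of the ballistic laws

**Outside the cone.** Fix $v'>v_*$ and choose $\eta$ with $\eta/v'<\min(\ell(\eta),1)$. By Eq. (13) and Lemma 1(i), almost surely for large $t$,

$$|\phi_n(t)|\le e^{-c|n|}\qquad\text{for all }|n|\ge v't.$$

The strong law gives $X_n=o(|n|)$. At least half of the norm squared of $\phi(t)$ lies inside $|n|<v't$, so $Z(t)\ge e^{-o(t)}$. Consequently,

$$\sum_{|n|\ge v't}(1+n^2)P_n(t)\le e^{-ct}.\tag{19}$$

This proves $\limsup d(t)/t\le v_*$ almost surely.

**Disorder averages.** Let $W=\sup_n(|X_n|-|n|/4)$. The supremum of a random walk with negative drift and finite variance has finite mean [18], so $\langle W\rangle<\infty$. Equation (11) gives $Z(t)\ge\frac12e^{-2W-(3t+1)/2}$ and $|\phi_n(t)|\le e^{3t-|n|}$. It follows that $P_n(t)\le4e^{4W+8t-|n|}$, and hence $d(t)\le C(1+t+W)$.

Thus $d(t)/t$ is dominated by an integrable variable for $t\ge1$. The upper bound in Eq. (5) follows.

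**Inside the cone.** By Donsker's theorem, $B_t(u)=X_{\lfloor ut\rfloor}/(\sigma\sqrt t)$ converges on compact intervals to a two-sided Brownian motion $B$.

Let $V$ be a deterministic compact set of occupied velocities. Apply the definition of occupation to a finite $\rho$-net of $V$, and let $\rho\to0$. Tightness of $B_t$ then gives

$$\ln Z(t)\ge2\sigma\sqrt t\,\big(\max_VB_t-o(1)\big),$$

where $o(1)$ tends to zero in probability. Since $\|\phi(t)\|=1$, every finite set $I$ of sites, random or not, satisfies

$$\sum_{n\in I}P_n(t)\le\exp\Big[2\max_{n\in I}X_n-2\sigma\sqrt t\,\big(\max_VB_t-o(1)\big)\Big].\tag{20}$$

*Completion of Theorem 1.* By Lemma 3 we may take $V=\{\pm v_*\}$. For $u<u'<v_*$, the event $\max_{[-u',u']}B<\max_VB$ has positive probability. Equation (20) with $I=\{|n|\le u't\}$ shows that $\liminf\Pr(d(t)>ut)$ is at least this probability. For $u=v_*/2$ and $u'=3v_*/4$, Brownian scaling makes the probability universal. This gives the lower bound in Eq. (5). ∎

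*Proof of Theorem 2.* Take $V=[-v_*,v_*]$. Almost surely $B$ has a unique maximizer $\xi$ on $V$, lying in the interior. By Lévy's arcsine law, $\xi$ has the density (6), and $n_*(t)/t$ converges to $\xi$ in law.

Fix $\rho>0$. By continuity and uniqueness, the probability that

$$\max\{B(u):|u|\le v',\ |u-\xi|\ge\rho/2\}<B(\xi)-\rho'$$

tends to one as $v'\downarrow v_*$ and $\rho'\downarrow0$. Equations (19) and (20) then bound the weight outside $|n-n_*|\le\rho t$ by $e^{-c\sqrt t}$, with limiting probability arbitrarily close to one.

That window has $O(t)$ sites, so it contains $n_0(t)$. Using Eq. (19) again, $d(t)/t$ converges in law to $|\xi|$. Domination gives $\langle d(t)\rangle/t\to\langle|\xi|\rangle=2v_*/\pi$. ∎

### Evaluation for specific backbones

**Periodic and Aubry–André chains.** In both cases $\gamma$ vanishes on the spectrum $\Sigma$, which has positive measure (see Ref. [19] for the second case). By Eq. (3), $\partial_\eta\gamma/\pi$ is the Poisson integral of $dN$. Fatou's theorem therefore gives $1/v=\pi N'<\infty$ almost everywhere on $\Sigma$, so $v_*>0$.

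Suppose that $v$ omits an interval $(v_1,v_2)$ with $0<v_1<v_2\le v_*$. Let $E$ be the smallest energy with $v(E)\ge v_2$. Then $v\le v_1$ to the left of $E$.

By Eq. (10), $\gamma(E+r\zeta)/r\to\operatorname{Im}\zeta/v(E)$ locally uniformly as $r\to0$. These functions are harmonic, so their derivatives converge as well, and $\partial_\eta\gamma\to1/v(E)$ nontangentially. Loomis's theorem [20] states that a finite nontangential limit of the Poisson integral of a positive measure is the derivative of its distribution function. Hence $\pi N'(E)=1/v(E)>0$, and

$$\frac r{v_2}+o(r)\ge\pi[N(E)-N(E-r)]\ge\frac{|\Sigma\cap(E-r,E)|}{v_1}.$$

This is a contradiction if the gaps occupy only $o(r)$ of $(E-r,E)$. Since $N'(E)>0$ and $N$ is constant on gaps, the largest single gap occupies $o(r)$. This settles the periodic case, which has finitely many gaps.

In the Aubry–André case, the gap labeled by $k\ne0$ has $N=k\alpha\bmod1$ and length at most $Ce^{-c|k|}$ (Ref. [21], Theorem 1.1). On the gaps meeting $(E-r,E)$, the values of $N$ lie within $O(r)$ of each other. The Diophantine condition $\operatorname{dist}(k\alpha,\mathbb Z)\ge c|k|^{-\nu}$ then forces all but one of their labels to satisfy $|k|\ge cr^{-1/\nu}$. The total length of those gaps is $o(r)$. Thus (B) holds in both cases.

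**Random dimer chain.** In this paragraph take $J=1$, $\lambda=\cos\theta$ and $\omega=\sin\theta$, with $0<\theta<\pi/2$. The backbone is non-deterministic. For the stated parameters, $\gamma$ is positive except at $E=\pm\lambda$ [3]. By symmetry it suffices to compute $v(\lambda)$.

The equation $K\chi=\lambda\chi$ has a solution with $|\chi_k|=1$ and $\operatorname{Im}(\chi_{k+1}\bar\chi_k)=\omega$. To construct it, take $\chi_k/\chi_{k-1}=e^{i\theta}$ whenever $k$ begins a dimer. Crossing a $+\lambda$ dimer multiplies $(\chi_{k-1},\chi_k)$ by $-1$, and crossing a $-\lambda$ dimer multiplies it by $e^{2i\theta}$.

Thus $\chi_k^2$ acquires independent factors $1$ or $e^{4i\theta}$, whose mean has modulus $|\cos2\theta|<1$. Its correlations decay geometrically, so over any block of $L$ sites, $\langle|\sum\chi_k^2|\rangle=O(\sqrt L)$.

Let $f$ be the solution at $z=\lambda+i\eta$ that decays to the right, so that $f_{k+1}/f_k=m_{k+1}$. Define the Wronskians

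$$U_k=f_{k+1}\chi_k-f_k\chi_{k+1},\qquad V_k=f_{k+1}\bar\chi_k-f_k\bar\chi_{k+1}.$$

Since $\operatorname{Im}m_{k+1}<0$, we have $|V_k|\le|U_k|$ and $\omega\le|U_k/f_k|\le1+1/\eta$. The two eigenvalue equations give

$$U_k-U_{k-1}=\frac\eta{2\omega}(V_k\chi_k^2-U_k),\qquad V_k-V_{k-1}=\frac\eta{2\omega}(V_k-U_k\bar\chi_k^2).$$

The ratio $\varrho_k=V_k/U_k$ therefore has modulus at most one and changes by $O(\eta)$ per site. Moreover,

$$\ln|U_{k-1}/U_k|=\frac\eta{2\omega}\big(1-\operatorname{Re}\varrho_k\chi_k^2\big)+O(\eta^2).$$

The left side has mean $\gamma(z)$. Averaging over a block of length $L$, with $\varrho_k$ frozen at its first site, gives

$$\frac{\gamma(\lambda+i\eta)}\eta=\frac1{2\omega}+O(L^{-1/2}+\eta L).$$

Letting $\eta\to0$ and then $L\to\infty$ yields $v(\lambda)=2\omega$. With Theorem 2, this proves Eq. (7).

### Derivation of the sub-ballistic law

Set $\eta=\eta_t$ and $R=R(t)$. Then $\eta t=\sqrt R$ and $\ell(\eta)=R^{-1/2}$. The hypothesis of Theorem 3 says that $\Lambda=o(\sqrt R)$.

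**Lower bound.** Let $E$ minimize $\gamma(E+i\eta)$, and put $r=\lfloor\delta R\rfloor$ with $\delta$ small. By Eq. (14), $\langle S_r+S_{-r}\rangle\le2\sqrt{\delta r}$. Markov's inequality and the monotonicity of $S_n$ in $|n|$ show that, for large $t$, with probability at least $1-2\delta^{1/4}$,

$$|G_{n0}(E+i\eta)|\ge e^{-2\delta^{1/4}\sqrt r}\qquad\text{for all }|n|\le r.$$

The times $s>t$ contribute at most $e^{-\sqrt R}/\eta$ to Eq. (12), which is negligible. For each such $n$ there is therefore a time $s\le t$ with $|\phi_n(s)|\ge e^{-3\delta^{1/4}\sqrt r}$.

Choose $n$ to maximize $X$ on $[-r,r]$. By Donsker's theorem,

$$X_n-\max_{|k|\le\delta r}X_k\ge4\delta^{1/4}\sqrt r$$

with probability tending to one as $t\to\infty$ and then $\delta\to0$. At the corresponding time $s$, the sites $|k|\le\delta r$ carry weight at most $e^{-2\delta^{1/4}\sqrt r}$. Thus $D(t)\ge\delta r/2$, which proves that $R/D$ is bounded in probability.

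**Uniform decay under linear recurrence.** Let $\tilde G$ and $G^+$ be the Green's functions on $[1,L]$ and $[1,\infty)$. The rank-one resolvent formula gives $G^+_{L1}=\tilde G_{L1}G^+_{LL}/\tilde G_{LL}$. Together with the product formula, this shows that

$$\big|S_L+\ln|\tilde G_{L1}|\big|\le C_1\Lambda.$$

The sums in Eq. (14) over two occurrences of the same pattern therefore differ by at most $2C_1\Lambda$.

Take $L=\lceil4C_1\Lambda/\gamma(z)\rceil$. Since $\langle S_L\rangle=L\gamma$, some pattern has an occurrence with sum at least $L\gamma$. All of its occurrences then have sum at least $L\gamma/2$. Each window of $QL$ sites contains one, and all other summands are nonnegative. Hence $S_n\ge|n|\gamma/(2Q)-L\gamma/2$, which gives

$$|G_{n0}(x+i\eta)|\le\exp\big(C\Lambda-c_1|n|\ell(\eta)\big),\qquad c_1=\frac1{2Q}.\tag{21}$$

This holds for all $|x|\le4$ and $0<\eta\le1$.

**Upper bound.** For large $t$, Eqs. (13) and (21) give

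$$|\phi_n(s)|\le\exp\big(2\sqrt R-c_1|n|/\sqrt R\big)\qquad\text{for all }s\le t.$$

Kolmogorov's maximal inequality, applied on the scales $2^jR$, shows that

$$|X_n|\le M\sqrt R+\frac{c_1|n|}{2\sqrt R}\qquad\text{for all }n,$$

with probability tending to one as $M\to\infty$, uniformly in $R\ge1$. At least half of the norm squared of $\phi(s)$ lies in $|n|\le3R/c_1$. On this event, therefore,

$$Z(s)\ge\tfrac12e^{-(2M+3)\sqrt R},\qquad P_n(s)\le2e^{(4M+7)\sqrt R-c_1|n|/\sqrt R}.$$

It follows that $D(t)\le(4M+9)R/c_1$ for large $t$. If $\ell(\eta)=\eta^{\beta+o(1)}$, Eq. (8) gives $R=t^{2\beta/(1+\beta)+o(1)}$. This completes the proof of Theorem 3. ∎

**The Fibonacci exponent.** The time-averaged Hermitian moments are

$$\mathcal M_p(T)=\frac2T\int_0^\infty e^{-2s/T}\sum_n|n|^p|\phi_n(s)|^2\,ds.$$

Take the lower and upper limits of $\ln\mathcal M_p/(p\ln T)$ as $T\to\infty$, and then let $p\to\infty$. Ref. [6] proves that, for the Fibonacci chain at every coupling, both limits equal the same number $\beta>0$, independent of the phase. We show that $\ell(\eta)=\eta^{\beta+o(1)}$.

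Apply Parseval's identity to Eq. (12), using Eq. (21) for $|x|\le4$ and the Neumann series for $|x|>4$. This gives $\mathcal M_p(1/\eta)\le C_p(\Lambda/\ell(\eta))^p$. Therefore $\beta\le\liminf_{\eta\to0}\ln\ell(\eta)/\ln\eta$.

Conversely, take $n=\lceil1/\ell(\eta)\rceil$ and the minimizing energy $E$. By Eq. (14) and Markov's inequality, $|G_{n0}(E+i\eta)|\ge\eta^C$ with probability at least $1/2$ for small $\eta$. The Cauchy–Schwarz inequality in Eq. (12) then gives

$$\mathcal M_p(2/\eta)\ge\eta^{2C+2}\,\ell(\eta)^{-p}.$$

Along any sequence $\eta\to0$, this occurs infinitely often with probability at least $1/2$. Letting $p\to\infty$ gives $\beta\ge\limsup_{\eta\to0}\ln\ell(\eta)/\ln\eta$. Hence Eq. (9) holds for the Fibonacci chain at every coupling.
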